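\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\La}{\Lambda}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\kar}{\operatorname{char}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hochschild cohomology of monomial algebras]
{The structure of Hochschild cohomology modulo nilpotence for monomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hochschild cohomology ring modulo nilpotence of every
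finitely presented monomial algebra, finite dimensional or not, over an
arbitrary field $K$. It is a fibre product of finitely many rings
$K+t^cK[t]$ and, in characteristic two, of rings from one further family.
Every such fibre product occurs. For a finite dimensional algebra the
number of factors is at most the number of simple modules. This sharpens
and extends the theorem of Green, Snashall and Solberg that, in the finite
dimensional case, the ring is finitely generated of Krull dimension at
most one.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\La$ be an algebra over a field $K$, let
$\HH^*(\La)=\bigoplus_{n\geq0}\Ext^n_{\La^e}(\La,\La)$ be its Hochschild
cohomology ring, and write $\N$ for the ideal generated by the homogeneous
nilpotent elements. The quotient $\HH^*(\La)/\N$ is the commutative ring
over which Snashall and Solberg \cite{SS} define support varieties, and they
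conjectured that it is finitely generated when $\La$ is finite dimensional.
The conjecture fails in general \cite{X,Sn}, even for symmetric algebras
\cite{WZ}. Green, Snashall and Solberg \cite[Theorem 7.1]{GSS} proved it for
finite dimensional monomial algebras, and showed that the Krull dimension is
then at most one. Their theorem does not say which ring one obtains. Here we
answer this question, and we remove the hypothesis of finite dimension.

Let $\La=KQ/I$, where $Q$ is a finite connected quiver and $I$ is generated
by finitely many paths of length at least two. We prove (Theorem
\ref{thm:main}) that there is an isomorphism of graded algebras
\[
\HH^*(\La)/\N\;\cong\;A_1\times_K\cdots\times_K A_r ,
\]
where each $A_i$ is a subring of $K[t]$ of one of the following two types.
\begin{enumerate}
\item[(I)] $K+t^cK[t]$, where $c\geq1$ and $t$ has even degree, possibly
zero.
\item[(II)] $K+t^{2c}K[t^2]+t^bK[t]$, where $c\geq 1$, $b$ is odd,
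$b\geq 2c-1$, $t$ has odd degree and $\kar K=2$.
\end{enumerate}
The fibre product is taken over the maps $t\mapsto0$, and it is $K$ when
$r=0$. The factors are indexed by certain periodic infinite paths in $Q$, and
their parameters are given by combinatorial criteria. If $\La$ is finite
dimensional, then no factor has $t$ in degree zero, and $r$ is at most the
number of vertices of $Q$. This bound is sharp. The list of rings cannot be
shortened, because every such fibre product occurs (Theorem
\ref{thm:realise}). Nor can one allow infinitely many relations, because
finite generation then fails.

The closest earlier description is due to Green and Snashall \cite{GS}. For a
finite dimensional $(D,A)$-stacked monomial algebra of global dimension at
least four, with $\kar K\neq2$, they showed that the ring is
$K[x_1,\dots,x_r]/(x_ix_j: i\neq j)$. This is the case in which all factors
are of type (I) with $c=1$. For general finite dimensional monomial algebras,
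\cite{GSS} compares the ring with the graded centre of the Ext algebra in
large even degrees, and bounds the number of families of closed walks involved
by the number of relations. Dotsenko, G\'elinas and Tamaroff \cite{DGT}
attached periodicity operators to stable relation cycles, presented the ring
of these operators, and proved that a finite dimensional monomial algebra
satisfies the finiteness conditions of Snashall and Solberg exactly when it is
Gorenstein. Formulas for the cup product of a monomial algebra are given in
\cite{RR,ALOS}, and the whole Hochschild cohomology ring of a gentle algebra is
computed in \cite{CSSS}.

As in \cite{GSS}, we detect non-nilpotent classes through their images in the
Ext algebra of $\La$. Each such class of positive degree leads to a periodic
path which we call a tight line. The main problem is then to decide in
exactly which degrees a given tight line carries a class. For this we regard
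an even cocycle as a bimodule map $I^m\to\La$, and we find that the relevant
cocycles act on a path by deleting a fixed number of periods of the line.
Deleting further periods compares different degrees. It shows that if one
even degree carries a class, then so does every larger admissible degree,
and this is why so few semigroup rings appear. Our proofs do not use the
results of \cite{GSS}.

Section 1 recalls a bimodule resolution and the basis of the Ext algebra.
Tight lines are introduced and counted in Section 2, and in Section 3 we show
that they account for all non-nilpotent classes of positive degree. The even
degrees, the odd degrees and degree zero are treated in Sections 4, 5 and 6.
The last section contains the main theorem, its converse and some examples.

\section{Preliminaries}

Throughout, $Q$ is a finite connected quiver, $R=KQ$, and $I$ is an ideal
generated by finitely many paths of length at least two. We put $\La=R/I$. Let
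$V$ be the span of the arrows and $J$ the ideal they generate, and put
$\rr=J/I$ and $\La_0=\La/\rr=KQ_0$. Unadorned tensor products are over
$\La_0$.

Paths are written from left to right, and $\ell(U)$ is the length of $U$. We
number the positions on a path by consecutive integers and write $U[i,j]$ for
the subpath from position $i$ to position $j$. A subpath of a finite path always
means a specified occurrence. A path is \emph{zero} if it lies in $I$, and
the non-zero paths form a basis of $\La$. A \emph{relation} is a zero path all
of whose proper subpaths are non-zero. Fix $\nu\geq1$ such that all relations
have length at most $\nu+1$. A path lies in $I^m$ exactly when it contains $m$
relations of which no two share an arrow; we set $I^0=R$.

We use the following standard resolution, for which see \cite{BK}. Tensoring
the exact sequence $0\to R\otimes V\otimes R\to R\otimes R\to R\to0$ with $\La$
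on both sides gives an exact sequence
\begin{equation}\label{eq:four}
0\to I/I^2\to\La\otimes V\otimes\La\to\La\otimes\La\to\La\to0 .
\end{equation}
Its first map sends a path $U$ to $\sum U'\otimes\alpha\otimes U''$, summed over
all factorisations $U=U'\alpha U''$ with $\alpha$ an arrow. As $R$ is hereditary,
$M_m=I^m/I^{m+1}$ is projective as a left and as a right $\La$-module, and
$M_m\otimes_\La M_1=M_{m+1}$. Applying $M_m\otimes_\La-$ to \eqref{eq:four} and
splicing, we obtain a projective bimodule resolution $P_*$ of $\La$ with
\[
P_{2m}=M_m\otimes\La,\qquad P_{2m+1}=M_m\otimes V\otimes\La .
\]
Since $I^m\otimes V\cong I^mJ$, its cocycles have the following description.

\begin{lem}\label{lem:cocycles}
\begin{enumerate}
\item A cocycle of degree $2m$ is the same as a map of $R$-bimodules
$\chi\colon I^m\to\La$.
\item A cocycle of degree $2m+1$ is the same as a map of
$R$-$\La_0$-bimodules $\psi\colon I^mJ\to\La$ such that
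\begin{equation}\label{eq:odd}
\sum_{r=r'\alpha r''}\psi(ur'\alpha)\,r''=0
\end{equation}
for every path $ur$ with $u\in I^m$ and $r$ a relation.
\end{enumerate}
\end{lem}

Every path in $I^mJ$ has a shortest suffix in $I^mJ$. Thus a map of
$R$-$\La_0$-bimodules $I^mJ\to\La$ may be prescribed freely, subject to matching
end points, on the paths in $I^mJ\setminus JI^mJ$.

The complex $\La_0\otimes_\La P_*\otimes_\La\La_0$ has terms $I^m/JI^m$ and
$I^mJ/JI^mJ$, and its maps are induced by inclusions. Hence
$\Tor_n^\La(\La_0,\La_0)$ has a basis consisting of the following paths.

\begin{defin}
For $m\geq1$, a \emph{$2m$-chain} is a path in $I^m\cap JI^{m-1}J$ which is
not in $JI^m+I^mJ$. For $m\geq0$, a \emph{$(2m+1)$-chain} is a path in
$JI^m\cap I^mJ$ which is not in $I^{m+1}+JI^mJ$.
\end{defin}

It is immediate that no $n$-chain is a proper prefix of another. The chains
are the paths given by the maximal overlap sequences of \cite{GHZ}, since both
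sets index the components of $\Tor$ in its grading by paths. Let $g_W$, for $W$
an $n$-chain, be the dual basis of the degree $n$ part of
$E(\La)=\Ext^*_\La(\La_0,\La_0)$.

\begin{thm}[\cite{GHZ,GZ}]\label{thm:GZ}
There are finitely many $n$-chains for each $n\geq1$. If $W$ is an $n$-chain
and $W'$ an $n'$-chain, then $g_Wg_{W'}$ is a non-zero multiple of $g_{WW'}$ when
$WW'$ is an $(n+n')$-chain, and is zero otherwise.
\end{thm}

Finite dimension is not needed here. Indeed, the part of the bar complex
graded by the subpaths of a given path $U$ does not change when $I$ is replaced
by $I+J^k$ with $k>\ell(U)$.

The functor $\La_0\otimes_\La-$ induces a homomorphism of graded rings
$\varphi\colon\HH^*(\La)\to E(\La)$, whose image lies in the graded centre
\cite{SS}. For $\eta\in\HH^n(\La)$ with $n\geq1$ we write
\[
\varphi(\eta)=\sum_W c_W(\eta)\,g_W .
\]
The scalar $c_W(\eta)$ is the \emph{constant term}, that is, the coefficient of
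the trivial path, in the value at $W$ of any cocycle representing $\eta$. The
\emph{support} of $\eta$ is the set of $n$-chains $W$ with $c_W(\eta)\neq0$.
Borrowing a term from \cite{GSS}, we call an $n$-chain $W$ \emph{extending} if
$g_W$ is not nilpotent, or equivalently if $W^k$ is a $kn$-chain for all
$k\geq1$.

\section{Tight lines}

In this section we introduce the objects which index the factors of positive
degree, and we bound their number.

A \emph{line} is a periodic two-sided infinite path $L$ in $Q$, with positions
numbered by $\Z$. Lines which differ by a translation are identified. A closed
path $W$ gives the line $W^\infty=\cdots WWW\cdots$. If $\pi$ is the least period
of $L$, then a subpath of $L$ of length at least $\pi$ determines its position
modulo $\pi$.

Suppose that $L$ contains a relation. Let $f(i)$ be the least $j$ such that
$L[i,j]$ is zero. Then $f\colon\Z\to\Z$ is non-decreasing, it commutes with
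translation by $\pi$, and
\begin{equation}\label{eq:f}
L[i,j]\in I^m\quad\Longleftrightarrow\quad f^m(i)\leq j .
\end{equation}
For Nakayama algebras this is the function used by Gustafson \cite{Gu}.

\begin{defin}\label{def:tight}
A line $L$ is \emph{tight} if there are an integer $d\geq2$ and a factorisation
$L=\cdots a_{-1}a_0a_1\cdots$ into non-trivial paths $a_s=L[p_s,p_{s+1}]$ with
the following properties.
\begin{enumerate}
\item[(T1)] Each $r_s=a_s\cdots a_{s+d-1}$ is a relation.
\item[(T2)] Let $p=a_s\cdots a_{s+j-1}$ and $q=a_{s+j}\cdots a_{s+d-1}$ with
$0<j<d$, and let $v$ be a non-zero path. If $pv$ is a zero path, then $q$ is a
prefix of $v$. If $vq$ is a zero path, then $p$ is a suffix of $v$.
\item[(T3)] There is $h\geq0$ with $a_s\cdots a_{s+hd}\notin JI^hJ$ for all $s$.
\end{enumerate}
We call the $a_s$ the \emph{atoms} and the $p_s$ the \emph{break points} of
$L$. From now on $h$ is the least integer satisfying (T3).
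\end{defin}

\begin{remark}
Condition (T2) says that $(p,q)$ is a perfect pair in the sense of Chen, Shen
and Zhou \cite{CSZ}. Factorisations of perfect paths into minimal ones are
studied in \cite{HU}. Conditions (T1) and (T3) are close to the tightly packed
and stable walks of \cite{GSS} and to the stable relation cycles of \cite{DGT}.
\end{remark}

\begin{lem}\label{lem:dyn}
Let $L$ be a tight line.
\begin{enumerate}
\item We have $f(p_s)=p_{s+d}$, and $f$ maps $(p_s,p_{s+1}]$ into
$(p_{s+d},p_{s+d+1}]$.
\item For $m\geq0$, the following are equivalent: $m\geq h$;
$f^m(p_s+1)=p_{s+md+1}$ for all $s$; and $a_s\cdots a_{s+md}\notin JI^mJ$ for
all $s$.
\item The set of break points is $\bigcap_m f^m(\Z)$. So this set, $d$ and $h$
are determined by $L$, and the set is invariant under translation by $\pi$.
\item Let $l$ be the number of atoms in one least period. Suppose that $m\geq1$
and $l\mid md$, and let $D$ be the length of $md$ consecutive atoms. Then
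$f^m(i)\geq i+D$, with equality exactly when $i$ is a break point.
\end{enumerate}
\end{lem}

\begin{proof}
By (T1) we have $f(p_s)=p_{s+d}<f(p_s+1)$, which gives (1). By \eqref{eq:f},
the path $a_s\cdots a_{s+md}$ is in $JI^mJ$ if and only if
$f^m(p_s+1)<p_{s+md+1}$. With (1), this gives (2). For $m\geq h$ the image of
$f^m$ is then the set of break points, and (3) follows.

For (4), note that $D$ is a multiple of $\pi$. The map $F=f^m-D$ is
non-decreasing and fixes the break points. If $p_s<i<p_{s+1}$, then
$F^k(i)=p_{s+1}$ for large $k$ by (2). This is impossible if $F(i)\leq i$.
\end{proof}

We keep the notation $d$, $h$, $l$ for these invariants of $L$. A class
carried by $L$ will be supported on the following paths.

\begin{defin}
An integer $n\geq1$ is \emph{admissible} for $L$ if either $n$ is even and
$l\mid nd/2$, or $n$ is odd, $d=2$, $l\mid n$ and $\kar K=2$. The
\emph{standard paths} of degree $n$ are then the $l$ closed paths
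\[
W_s=W_s^{(n)}=a_s\cdots a_{s+nd/2-1},\qquad s\in\Z/l .
\]
\end{defin}

The even admissible integers are the positive multiples of
\[
e=2l/\gcd(l,d).
\]
A standard path determines its line, as $L=W_s^\infty$. Parts (1) and (2) of
Lemma \ref{lem:dyn}, with the definition of a chain, give the following.

\begin{lem}\label{lem:standard}
Standard paths of even degree $n$ are extending $n$-chains. The standard paths
of odd degree $n$ are all $n$-chains if and only if $n\geq2h+1$, and they are
then extending.
\end{lem}

The next lemma shows that a single atom determines its line.

\begin{lem}\label{lem:prefix}
Let $L$ and $L'$ be tight lines, and mark the data of $L'$ with a prime. If $a_s$
is a prefix of $r'_t$, then some translation carries $L$ to $L'$ and $p_s$ to
$p'_t$. In particular, as $L$ runs through the tight lines and $s$ through
$\Z/l$, the atoms $a_s$ are distinct and none is a prefix of another.
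\end{lem}

\begin{proof}
Write $r'_t=a_sv$. Then $v$ is non-zero, so $r_s$ is a prefix of $r'_t$ by (T2).
Hence $r_s=r'_t$.

We claim that $r_s=r'_t$ implies $r_{s+d}=r'_{t+d'}$. By symmetry we may assume
that $a_{s+d-1}$ is a suffix of $a'_{t+d'-1}$. The path
$v=a_{s+d}\cdots a_{s+2d-2}$ is non-zero and $a'_{t+d'-1}v$ is zero. By (T2)
for $L'$, the atom $a'_{t+d'}$ is a prefix of $v$, and so of $r_{s+d}$. The first
paragraph, with the two lines exchanged, proves the claim. Thus $L$ and $L'$
agree to the right of $p_s$ and $p'_t$. Being periodic, they agree everywhere.
\end{proof}

\begin{prop}\label{prop:count}
The number of tight lines is at most the number of relations. If $\La$ is finite
dimensional, it is at most the number of vertices of $Q$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:prefix}, the relation $r_0$ determines $L$. Now let $\La$ be
finite dimensional, and consider the atoms of a non-empty set $\mathcal L$ of
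tight lines. We claim that there is a vertex at which exactly one of these
atoms starts.

Suppose not. The successor map $a_s\mapsto a_{s+1}$ is a bijection on the
atoms, so at least two atoms end at each vertex where an atom starts. Let $v$ be
a non-zero path beginning with an atom $a'$. Choose an atom $a_s$ ending at the
start of $v$ with $a_{s+1}\neq a'$. By Lemma \ref{lem:prefix}, $a_{s+1}$ is not a
prefix of $v$, so $a_sv$ is non-zero by (T2). Repeating this gives arbitrarily
long non-zero paths, a contradiction.

So we may remove a line from $\mathcal L$ in such a way that the set of vertices
at which atoms start becomes smaller. By induction $|\mathcal L|\leq|Q_0|$.
\end{proof}

\section{Non-nilpotent classes of positive degree}

We now show that every non-nilpotent class of positive degree comes from a
tight line. The first step is to see that $\varphi$ detects nilpotence. For
finite dimensional algebras this is in \cite{SS}. In general $\rr$ is not
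nilpotent and another argument is required. The exact sequence used below comes
from the graph of Ufnarovskii \cite{U}.

\begin{prop}\label{prop:detect}
A class $\eta\in\HH^n(\La)$ with $n\geq1$ is nilpotent if and only if
$\varphi(\eta)$ is nilpotent.
\end{prop}

\begin{proof}
Suppose that $\varphi(\eta)$ is nilpotent. For a right $\La$-module or a
bimodule $X$, the functor $X\otimes^{\mathbf L}_\La-$ takes $\eta$ to a morphism
$X\to X[n]$ in the corresponding derived category, naturally in $X$. Say that
$\eta$ is nilpotent on $X$ if some power of $\eta$ is taken to zero. This
property passes to direct summands and finite direct sums. If it holds for two
terms of a short exact sequence, then it holds for the third.

The class $\eta$ is nilpotent on the right module $\La_0$ by hypothesis, and on
the right module $\La$ because $n\geq1$. It is therefore nilpotent on
$\La/\rr^k$, on $\rr^k=\bigoplus_{\ell(w)=k}w\La$, and on every $w\La$ with $w$ a
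path. If $\eta$ is nilpotent on a right module $X$, then it is nilpotent on the
bimodule $Y\otimes_KX$ for any left module $Y$. In particular it is nilpotent on
the bimodule $\La/\rr^\nu$, which has a finite filtration by one-dimensional
bimodules of this form.

Next consider the sequence of bimodules
\[
0\to\bigoplus_{\ell(w)=\nu+1}\La w\otimes_Kw\La\to
\bigoplus_{\ell(w)=\nu}\La w\otimes_Kw\La\to\rr^\nu\to0 ,
\]
where $w$ runs through non-zero paths. For $\ell(w)\geq\nu$, a path $uwv$ is
non-zero exactly when $uw$ and $wv$ are. So the elements $uw\otimes wv$ identify
bases of the two sums with the non-zero paths having a marked subpath of length
$\nu+1$, respectively $\nu$. The second map forgets the marking. The first takes
the difference of the two markings of length $\nu$ inside a marking of length
$\nu+1$. For each non-zero path of length at least $\nu$ we obtain the augmented
chain complex of a subdivided interval, so the sequence is exact.

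Hence $\eta$ is nilpotent on the bimodule $\rr^\nu$, and so on the bimodule $\La$.
This says that $\eta$ is nilpotent. The converse is clear.
\end{proof}

The argument for the next lemma is that of \cite[Section 3]{GSS}.

\begin{lem}\label{lem:support}
Let $\eta\in\HH^n(\La)$ with $n\geq1$.
\begin{enumerate}
\item If $W$ is in the support of $\eta$ and $W'$ is a chain with
$g_Wg_{W'}\neq0$, then $WW'=W'W''$ for some $W''$ in the support of $\eta$.
\item For $k\geq1$ we have $\varphi(\eta^k)=\sum_Wc_W(\eta)^kg_W^k$.
\item The class $\eta$ is nilpotent if and only if its support contains no
extending chain.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem \ref{thm:GZ}, the element $g_{WW'}$ occurs in
$\varphi(\eta)g_{W'}=\pm g_{W'}\varphi(\eta)$. This gives (1). If $W'$ is also in
the support, then $W$ and $W'$ are $n$-chains which are prefixes of the same
path, so they are equal. This gives (2). Part (3) follows from (2), the
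finiteness of the support and Proposition \ref{prop:detect}.
\end{proof}

\begin{thm}\label{thm:necessary}
Let $W$ be an extending chain in the support of $\eta\in\HH^n(\La)$. Then
$L=W^\infty$ is tight, $n$ is admissible for $L$, and $W$ is a standard path of
degree $n$. All standard paths of $L$ of degree $n$ lie in the support of $\eta$.
If $n$ is even, they have the same coefficient.
\end{thm}

\begin{proof}
Suppose first that $n=2m$, and represent $\eta$ by $\chi\colon I^m\to\La$. Write
$W=L[0,D]$ and put $F=f^m-D$. As $W$ is a chain, $F(0)=0$. List the fixed points
of $F$ in increasing order as $p_s$, $s\in\Z$, with $p_0=0$. The map $f$ preserves
this set, and $f^m$ acts on it as translation by $D$. So $f$ acts on it as an
increasing bijection, and $f(p_s)=p_{s+d}$ for some $d\geq1$, with
$p_{s+md}=p_s+D$. Put $a_s=L[p_s,p_{s+1}]$ and $W_s=L[p_s,p_s+D]$, and let
$\gamma_s$ be the constant term of $\chi(W_s)$. Thus $\gamma_0\neq0$.

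If $\gamma_s\neq0$, then $W_s\notin JI^m$, so $F(p_s+1)\geq p_s+1$. The sequence
$F^k(p_s+1)$ is then non-decreasing and bounded by $p_{s+1}$, and so
\begin{equation}\label{eq:attract}
F^k(p_s+1)=p_{s+1}\quad\text{for all large }k .
\end{equation}
Take $s=0$. For large $k$ we get $f^{mk-1}(1)=p_{1+(mk-1)d}$. Since $W^k$ is a
chain, it lies in $JI^{mk-1}J$, and so this number is less than $kD=p_{mkd}$.
Hence $d\geq2$, and every $a_s$ is non-zero. Now $W_sa_s=a_sW_{s+1}$ gives
$\chi(W_s)a_s=a_s\chi(W_{s+1})$. Comparing coefficients of $a_s$ shows that
$\gamma_s=\gamma_{s+1}$. Therefore all $\gamma_s$ are equal and non-zero, and
\eqref{eq:attract} holds for all $s$.

By periodicity \eqref{eq:attract} holds with the same $k$ for all $s$, which is
(T3). It also forces $f(p_s+1)>f(p_s)=p_{s+d}$, which is (T1). For (T2), let
$p=a_s\cdots a_{t-1}$ and $q=a_t\cdots a_{s+d-1}$ with $s<t<s+d$. Then $W_t=qup$,
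where $u=a_{s+d}\cdots a_{s+md-1}\in I^{m-1}$. If $v$ is non-zero and $pv$ is
zero, then $upv\in I^m$, and
\[
\chi(W_t)\,v=q\,\chi(upv).
\]
The path $v$ occurs on the left with coefficient $\gamma_t\neq0$, so $q$ is a
prefix of $v$. The other half of (T2) follows in the same way from
$v\chi(W_t)=\chi(vqu)p$. Thus $L$ is tight. As $D$ is a period of $L$, we have
$l\mid md$, and the $W_s$ are the standard paths.

Now let $n=2m+1$. The class $\eta$ is not nilpotent, so $\kar K=2$. The chain
$W^2$ is extending and lies in the support of $\eta^2$. By the even case, $L$ is
tight and $W^2$ consists of $nd$ consecutive atoms. Since $\ell(W)$ is a period of
$L$, Lemma \ref{lem:dyn}(3) shows that $W$ consists of $nd/2=md+d/2$ atoms, and that
$l$ divides this number. If $d>2$, then $W\in JI^mJ$, which is false for a chain.
So $d=2$, $n$ is admissible and $W$ is standard. Finally, each $(W_s^{(n)})^2$ is
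in the support of $\eta^2$, so each $W_s^{(n)}$ is in the support of $\eta$ by Lemma
\ref{lem:support}(2).
\end{proof}

\begin{defin}
For a tight line $L$, let $S_L$ be the set of admissible $n$ such that some class in
$\HH^n(\La)$ has all the standard paths of $L$ of degree $n$ in its support.
\end{defin}

The next two sections determine $S_L$.

\section{Classes of even degree}

Fix a tight line $L$ and an admissible degree $n$, and let $D$ be the length of
the standard paths of degree $n$. We begin with some notions which are used for
both parities of $n$.

A \emph{run} in a finite path $U$ is a subpath of length at least $D$ which is
also a subpath of $L$, and is maximal with this property. As $D$ is a multiple of
$\pi$, each subpath of $U$ of length at least $D$ which lies on $L$ is contained in
a unique run. We label the positions in a run by corresponding positions on
$L$. A \emph{marked path} is a path $U$ with a chosen run. Its
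\emph{contraction} $\overline U$ is obtained by deleting $D$ consecutive arrows
of the run; the choice of these arrows does not affect the result. A subpath of a
marked path is \emph{long} if it has at least $D$ arrows in common with the run.
A long subpath is marked by these common arrows.

\begin{lem}\label{lem:long}
Let $U=uU_1v$ be a marked path. Then $\overline U=uwv$ for some path $w$ if and
only if $U_1$ is long, and in that case $w=\overline{U_1}$.
\end{lem}

\begin{proof}
If $U_1$ is long, delete the arrows inside $U_1$. Conversely, suppose that
$\overline U=uwv$. Let the run be $U[\alpha,\beta]$, and let $U_1=U[i,j]$.
Comparing lengths gives $j-i\geq D$. If $U$ continues after $\beta$, then by
maximality the arrow after $\beta$ differs from the arrow after $\beta-D$. So in
every case a common prefix of $U$ and $\overline U$ ends at or before $\beta-D$, and
$i\leq\beta-D$. Similarly $j\geq\alpha+D$. Since also $\beta-\alpha\geq D$, we obtain
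$\min(j,\beta)-\max(i,\alpha)\geq D$.
\end{proof}

For the rest of this section $n=2m$.

\begin{defin}
The graph $\Gamma_m$ has as vertices the marked paths $U\in I^m$ for which
$\overline U$ is non-zero. Each vertex is joined to those of its long subpaths
which lie in $I^m$; these are again vertices. A vertex is \emph{obstructed} if it has
a subpath in $I^m$ which is not long.
\end{defin}

The standard paths are vertices, since their contractions are trivial paths.

\begin{prop}\label{prop:even}
The following are equivalent.
\begin{enumerate}
\item $2m\in S_L$.
\item The component of $W_0$ in $\Gamma_m$ has no obstructed vertex.
\item There is $\eta\in\HH^{2m}(\La)$ with $\varphi(\eta)=\sum_{s\in\Z/l}g_{W_s}$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (1), and let $\chi\colon I^m\to\La$ be a cocycle with non-zero constant term
at $W_0$. For a vertex $U$, let $\lambda(U)$ be the coefficient of $\overline U$ in
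$\chi(U)$. If $U=uU_1v$ with $U_1\in I^m$, then $\chi(U)=u\chi(U_1)v$. By Lemma
\ref{lem:long}, $\lambda(U)=\lambda(U_1)$ if $U_1$ is long, and $\lambda(U)=0$
otherwise. So $\lambda$ is constant on components and vanishes at obstructed
vertices. As $\lambda(W_0)\neq0$, we get (2).

Assume (2), and let $\mathcal C$ be the component of $W_0$. For a path $U\in I^m$, put
$\chi(U)=\sum\overline U$, summed over the markings of $U$ which belong to
$\mathcal C$. Let $U=uU_1v$ with $U_1\in I^m$. A marking of $U$ in $\mathcal C$ is not
obstructed, so it induces a marking of $U_1$, which is in $\mathcal C$. Conversely,
a marking of $U_1$ in $\mathcal C$ comes from a unique marking of $U$. Either that
marking is in $\mathcal C$, or $\overline U=u\overline{U_1}v$ is zero. Hence
$\chi(U)=u\chi(U_1)v$, and $\chi$ is a cocycle.

If $\chi(U)$ has a non-zero constant term, then $U$ is a subpath of $L$ of length
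$D$ lying in $I^m$. Such a path is standard by Lemma \ref{lem:dyn}(4). The
constant term at $W_0$ is $1$, so (3) follows from Theorem \ref{thm:necessary}.
Clearly (3) implies (1).
\end{proof}

\begin{remark}
If $\La$ is finite dimensional, then $\Gamma_m$ is finite. In general, the runs
of the vertices have bounded length, and every relation in a vertex shares an
arrow with the run. So one may truncate each vertex to at most $\nu$ arrows on
either side of its run, and (2) is again a condition on a finite graph.
\end{remark}

We first show that obstructions disappear in large degrees.

\begin{prop}\label{prop:large}
If $2m$ is admissible and $m>h$, then $2m\in S_L$.
\end{prop}

\begin{proof}
Call a vertex $U$ \emph{full} if its run contains a standard path. We show that
every subpath of a full vertex which lies in $I^m$ contains a standard path of
the run. It follows that full vertices are unobstructed and that their neighbours
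are full, so Proposition \ref{prop:even} applies.

Write $U=xa_s\cdots a_{t-1}y$, where $a_s,\dots,a_{t-1}$ are all the atoms
contained in the run. Then $t-s\geq md$, the path $x$ does not end with $a_{s-1}$,
and $y$ does not begin with $a_t$. Both $x$ and $y$ are non-zero, being subpaths of
$\overline U$. A subpath of $U$ which contains no standard path of the run lies in
one of the following:
\begin{enumerate}
\item[(i)] $a_\sigma\cdots a_{\sigma+md}$ without its first and last arrows, for
some $\sigma$;
\item[(ii)] $xa_s\cdots a_{s+md-1}$ without its last arrow;
\item[(iii)] $a_{t-md}\cdots a_{t-1}y$ without its first arrow.
\end{enumerate}
The path (i) is not in $I^m$ by Lemma \ref{lem:dyn}(2). Suppose that (ii) contains
$m$ disjoint relations. By (T2) the path $xa_s\cdots a_{s+d-2}$ is non-zero, so the
first of them ends after $p_{s+d-1}$. The others then show that
$a_{s+d-1}\cdots a_{s+md-1}\in JI^{m-1}J$, which contradicts $m-1\geq h$. The case
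(iii) is symmetric.
\end{proof}

The next result is the key to the shape of the factors.

\begin{prop}\label{prop:mono}
If $2m\in S_L$, then every admissible $2m'>2m$ is in $S_L$.
\end{prop}

\begin{proof}
If $m=1$, take powers and use Lemma \ref{lem:support}(2). Let $m\geq2$, put
$k=m'-m$, and let $D'$ be the length of the standard paths of degree $2m'$. Then
$2k$ is admissible, with standard paths of length $D'-D$. We first prove the
following claim.

\smallskip
\emph{Let $U\in I^{m'}$ have a subpath $U[\alpha,\beta]=L[\alpha,\beta]$ with
$\beta-\alpha\geq D'-1$. Then the path $\widehat U$ obtained by deleting $D'-D$
consecutive arrows of this subpath lies in $I^m$.}
\smallskip

Choose $s$ with $p_{s-1}<\alpha\leq p_s$. Since $m\geq2$, we have
\[
f(\alpha)\leq p_{s+d}\leq p_{s-1+md}<\alpha+D .
\]
Let $y_0$ be the first position of $U$, and let $y_{i+1}$ be the least position such
that $U[y_i,y_{i+1}]$ is zero. These positions exist up to $y_{m'}$. If
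$y_m<\alpha$, then $\widehat U$ has a prefix in $I^m$. Otherwise let $i\leq m$ be
least with $y_i\geq\alpha$. Then $y_i\leq f(\alpha)$, and so $y_i+D'-D\leq\beta$. By
Lemma \ref{lem:dyn}(4), no proper prefix of $L[y_i,y_i+D'-D]$ is in $I^k$. Hence
$y_{i+k}\geq y_i+D'-D$. Deleting $U[y_i,y_i+D'-D]$ therefore leaves
$U[y_0,y_i]\in I^i$ and $U[y_{i+k},y_{m'}]\in I^{m-i}$ intact. This proves the claim.

Now let $U$ be a vertex of $\Gamma_{m'}$, and delete $D'-D$ consecutive arrows from its
run. The result $\widehat U$ has a run of length at least $D$ and has the same
contraction as $U$. By the claim it is a vertex of $\Gamma_m$. The map
$U\mapsto\widehat U$ takes $W_0^{(2m')}$ to $W_0^{(2m)}$. It preserves edges, because
the deletion can be made inside a given long subpath.

Suppose that $U$ is obstructed by a subpath $U_1\in I^{m'}$. Enlarging $U_1$ one
arrow at a time, we may assume that it has exactly $D'-1$ arrows in the run. Make
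the deletion among these arrows. By the claim we get a subpath of $\widehat U$ which
lies in $I^m$ and has exactly $D-1$ arrows in the run. So $\widehat U$ is obstructed.
An obstructed vertex in the component of $W_0$ in $\Gamma_{m'}$ would thus give one
in the component of $W_0$ in $\Gamma_m$. Proposition \ref{prop:even} completes the
proof.
\end{proof}

\begin{cor}\label{cor:even}
There is an integer $c$ with $1\leq c\leq\max_s\ell(a_s)$ such that the even
elements of $S_L$ are the $ke$ with $k\geq c$.
\end{cor}

\begin{proof}
Put $m_0=e/2$ and $a=\max_s\ell(a_s)$. Lemma \ref{lem:dyn}(4), applied $a-1$ times,
gives $h\leq m_0(a-1)$. So $ae\in S_L$ by Proposition \ref{prop:large}. Now use
Proposition \ref{prop:mono}.
\end{proof}

\section{Classes of odd degree}

Odd admissible degrees exist only when $\kar K=2$, $d=2$ and $l$ is odd. We assume
these conditions throughout this section. Let $n=2m+1$ be a multiple of $l$, so that
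$W_s=a_s\cdots a_{s+2m}$.

\begin{prop}\label{prop:odd}
The following are equivalent.
\begin{enumerate}
\item $n\in S_L$.
\item We have $m\geq h$, and the path $xy$ is zero whenever $xW_sy\in I^{m+1}$, where
$x$ does not end with $a_{s-1}$ and $y$ does not begin with $a_{s+n}$.
\item The $W_s$ are chains, and there is $\eta\in\HH^n(\La)$ with
$\varphi(\eta)=\sum_{s\in\Z/l}g_{W_s}$.
\end{enumerate}
These conditions hold if $m>h$.
\end{prop}

\begin{proof}
Assume (1). The $W_s$ are chains, so $m\geq h$ by Lemma \ref{lem:standard}. Let $\psi$
be a cocycle with non-zero constant term at each $W_s$. Suppose that
$U=xW_sy$ is as in (2), but that $xy$ is non-zero. By (T2) the path $xa_s$ is non-zero,
and by Lemma \ref{lem:dyn}(1) we have $a_{s+1}\cdots a_{s+2m}\notin JI^m$. So
$xW_s\notin I^{m+1}$. After shortening $y$ we may assume that $U=ur$, with $u\in I^m$ and
$r$ a relation. Since $y$ is non-zero, $r$ contains the last arrow of $W_s$. Mark $U$ by
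the run containing $W_s$. This run contains no other standard path, and
$\overline U=xy$.

Each term of \eqref{eq:odd} has the form $u_0\psi(U_1)r''$, where $U=u_0U_1r''$ and
$U_1\in I^mJ\setminus JI^mJ$. By Lemma \ref{lem:long}, the path $xy$ can occur in this
term only if $U_1$ is long. In that case $U_1$ contains a subpath $L[i,i+D]$ of the
run. If $p_\sigma$ is the first break point with $p_\sigma\geq i$, then
$p_{\sigma+2m}<i+D$. As $L[p_\sigma,p_{\sigma+2m}]\in I^m$ and $U_1\notin JI^mJ$, the path
$U_1$ starts at $p_\sigma$. So it has the prefix $W_\sigma\in JI^m$, and using
$U_1\notin JI^mJ$ again we get $U_1=W_\sigma$. Thus $xy$ can occur only in the term
$x\psi(W_s)y$, and there its coefficient is non-zero. This contradicts \eqref{eq:odd},
and proves (2).

Assume (2). The $W_s$ lie in $I^mJ\setminus JI^mJ$. So there is a cochain $\psi$ with
$\psi(xW_s)=x$ for all $x$ and $s$, which vanishes on all other paths in $I^mJ$. To prove
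(3) we need only check \eqref{eq:odd}.

Let $U=ur$ be as in \eqref{eq:odd}. The sum has one term for each occurrence in $U$ of a
standard path whose last arrow is in $r$. This term is the contraction of $U$ for the
run containing the occurrence. Fix a run which gives at least one term and has non-zero
contraction. Write $U=xa_s\cdots a_{t-1}y$, where $a_s,\dots,a_{t-1}$ are all the atoms
in the run. Then $t-s\geq n$, and (2) excludes $t-s=n$. The path $y$ is non-zero and does
not begin with $a_t$, so $a_{t-1}y$ is non-zero by (T2). Hence $r$ starts before
$p_{t-1}$. It does not start before $p_{t-2}$, since it cannot properly contain the
relation $a_{t-2}a_{t-1}$. So the run gives exactly two terms, from the standard paths
ending at $p_{t-1}$ and $p_t$. They cancel as $\kar K=2$. This proves (3), and (3) clearly
implies (1).

Finally let $m>h$, and suppose that $xW_sy$ is as in (2) with $xy$ non-zero. By (T2),
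both $xa_s$ and $a_{s+2m}y$ are non-zero. Among $m+1$ disjoint relations in $xW_sy$, the
first therefore ends after $p_{s+1}$ and the last starts before $p_{s+2m}$. The remaining
ones show that $a_{s+1}\cdots a_{s+2m-1}\in JI^{m-1}J$, which contradicts $m-1\geq h$.
\end{proof}

\begin{cor}\label{cor:odd}
Let $c$ be as in Corollary \ref{cor:even}. There is an odd integer $b\geq2c-1$ such that
\[
S_L=\{2kl : k\geq c\}\cup\{kl : k\geq b\}.
\]
\end{cor}

\begin{proof}
Here $e=2l$. Let $bl$ be the least odd element of $S_L$. Then $bl\geq2h+1$, so every larger
multiple of $l$ is at least $2h+2$. All these multiples are in $S_L$ by Propositions
\ref{prop:large} and \ref{prop:odd}. In particular $(b+1)l\in S_L$, so $b+1\geq2c$.
\end{proof}

\section{The centre modulo nilpotence}

It remains to treat $\HH^0(\La)$, the centre of $\La$. It contributes factors only when
$\La$ is infinite dimensional. For locally gentle algebras the centre is computed in
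\cite{FOZ} by a similar argument.

\begin{defin}
Let $L$ be a line which contains no relation, with least period $\pi$. We call $L$
\emph{isolated} if there is $k\geq1$ with the following property: for each $i$, the only
non-zero paths obtained by adding one arrow to $L[i,i+k\pi]$ on the left or on the right
are $L[i-1,i+k\pi]$ and $L[i,i+k\pi+1]$ respectively. Let $c$ be the least such $k$.
\end{defin}

The property then holds for all $k\geq c$, and every non-zero path which contains a subpath
of $L$ of length $c\pi$ is itself a subpath of $L$.

\begin{prop}\label{prop:centre}
There are finitely many isolated lines. The centre of $\La$ modulo its nilradical is the
fibre product over $K$ of the rings $K+t^cK[t]$, one for each isolated line.
\end{prop}

\begin{proof}
Whether a non-zero path remains non-zero when an arrow is added on the right depends only
on its last $\nu$ arrows. So an isolated line is determined by any of its subpaths of
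length $\nu$, and there are finitely many.

For an isolated line $L$ and $k\geq c$, put $z_{L,k}=\sum_{i=0}^{\pi-1}L[i,i+k\pi]$. For an
arrow $\alpha$, both $z_{L,k}\alpha$ and $\alpha z_{L,k}$ are the sum of the paths
$L[i,i+k\pi+1]$, $0\leq i<\pi$, which begin with $\alpha$. So $z_{L,k}$ is central. Suppose
that a path occurring in $z_{L,k}$ and a path $W'$ occurring in $z_{L',k'}$ have non-zero
product. Then $W'$ lies on $L$. All subpaths of $L$ containing $W'$ then lie on $L'$, so
$L=L'$. It follows that $z_{L,k}z_{L',k'}=0$ for $L\neq L'$, and that
$z_{L,k}z_{L,k'}=z_{L,k+k'}$. Hence $1$ and the $z_{L,k}$ span a reduced subalgebra
isomorphic to the stated fibre product.

The centre is graded by length, and its part of length zero is $K$ as $Q$ is connected.
Let $z=\sum\gamma_WW$ be central and homogeneous of length $D>0$, with the $W$ distinct
non-zero paths and $\gamma_W\neq0$. If $WW'$ is non-zero for two of these paths, then it
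occurs in $zW'=W'z$, so $W=W'$. Thus $z^k=\sum\gamma_W^kW^k$, and $z$ is nilpotent unless all
powers of some $W$ are non-zero.

For such a $W$, let $L=W^\infty$. Comparing coefficients of $L[i,i+D+1]$ in
$z\alpha=\alpha z$, with $\alpha=L[i,i+1]$, shows that all the paths $L[i,i+D]$ occur in $z$
with the same coefficient. If $L[i,i+D]\alpha$ is non-zero for an arrow $\alpha$, then it
occurs in $\alpha z$, so $\alpha=L[i,i+1]=L[i+D,i+D+1]$. The same argument applies on the
left. So $L$ is isolated and $D=k\pi$ with $k\geq c$. Subtracting multiples of the
$z_{L,k}$ from $z$ therefore leaves a nilpotent element.
\end{proof}

\section{The Hochschild cohomology ring modulo nilpotence}

We can now prove the main theorem. For subrings $A_i\subseteq K[t]$ of types (I) and (II),
put $A_i^+=A_i\cap tK[t]$. Their fibre product is $K\oplus A_1^+\oplus\dots\oplus A_r^+$, with
$A_i^+A_j^+=0$ for $i\neq j$.

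\begin{thm}\label{thm:main}
Let $K$ be any field, let $Q$ be a finite connected quiver, and let $\La=KQ/I$ with $I$
generated by finitely many paths of length at least two. As a graded algebra,
$\HH^*(\La)/\N$ is the fibre product over $K$ of the following finitely many rings.
\begin{enumerate}
\item For each isolated line, the ring $K+t^cK[t]$ with $t$ of degree zero.
\item For each tight line with $d=2$ and $l$ odd, if $\kar K=2$, the ring
$K+t^{2c}K[t^2]+t^bK[t]$ with $t$ of degree $l$. Here $b$ is odd and $b\geq2c-1$.
\item For each other tight line, the ring $K+t^cK[t]$ with $t$ of degree $2l/\gcd(l,d)$.
\end{enumerate}
In \textup{(2)} and \textup{(3)} the integers $c$ and $b$ are determined by Propositions
\ref{prop:even} and \ref{prop:odd}, and $c$ is at most the greatest length of an atom.

In particular $\HH^*(\La)/\N$ is finitely generated. It is $K$ if there are no tight or
isolated lines, and it has Krull dimension one otherwise. If $\La$ is finite dimensional,
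then there are no isolated lines and at most $|Q_0|$ factors.
\end{thm}

\begin{proof}
The part of degree zero is given by Proposition \ref{prop:centre}. We have
$\varphi(z_{L,k})=0$, so the product of $z_{L,k}$ with a homogeneous class of positive degree
is nilpotent by Proposition \ref{prop:detect}. It remains to describe the positive degrees.

For a tight line $L$ and $n\in S_L$, Propositions \ref{prop:even} and \ref{prop:odd} give a
class $\eta_{L,n}$ whose support is the set of standard paths of $L$ of degree $n$. These
supports are disjoint and consist of extending chains. So the $\eta_{L,n}$ are linearly
independent modulo $\N$, by Lemma \ref{lem:support}(3). Given $\eta\in\HH^n(\La)$, subtract
multiples of the $\eta_{L,n}$ to remove the path $W_0^{(n)}$ of each such $L$ from its support.
By Theorem \ref{thm:necessary} no extending chain remains, so the difference is nilpotent.
Hence the $\eta_{L,n}$ form a basis of the positive part of $\HH^*(\La)/\N$.

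Let $W_s$ and $W'_t$ be in the supports of $\eta_{L,n}$ and $\eta_{L',n'}$, and suppose that
$g_{W_s}g_{W'_t}\neq0$. By Lemma \ref{lem:support}(1), the atoms $a_s$ and $a'_t$ are prefixes
of the same path. So $L=L'$ and $s=t$ in $\Z/l$, by Lemma \ref{lem:prefix}. Thus
$\eta_{L,n}\eta_{L',n'}$ is nilpotent if $L\neq L'$. If $L=L'$, then
$W_s^{(n)}W_s^{(n')}=W_s^{(n+n')}$. This is a chain by Lemma \ref{lem:standard}, since one of
$n$, $n'$ is at least $2h+1$ if $n+n'$ is odd. So the support of $\eta_{L,n}\eta_{L,n'}$ is the
set of standard paths of degree $n+n'$, and the product is a non-zero multiple of
$\eta_{L,n+n'}$ modulo $\N$.

For fixed $L$, the images of $1$ and the $\eta_{L,n}$ therefore span a commutative graded domain
with a one-dimensional component in each degree in $S_L\cup\{0\}$. Inverting its non-zero
homogeneous elements gives a Laurent polynomial ring over $K$. So this domain is the semigroup
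algebra of $S_L\cup\{0\}$, and Corollaries \ref{cor:even} and \ref{cor:odd} identify it with the
ring in (2) or (3). The last assertions follow from Proposition \ref{prop:count}, as an
isolated line has arbitrarily long non-zero subpaths.
\end{proof}

The theorem leaves no further restrictions to be found on the factors.

\begin{thm}\label{thm:realise}
Over any field $K$, every finite fibre product of graded rings of types \textup{(I)} and
\textup{(II)} is isomorphic to $\HH^*(\La)/\N$ for some $\La$ as in Theorem \ref{thm:main}. If no
factor has $t$ in degree zero, then $\La$ can be chosen finite dimensional.
\end{thm}

\begin{proof}
We realise each factor by a quiver with a distinguished sink, and then identify these sinks. Every
non-trivial path in the resulting quiver lies in one of the pieces. So the lines and all the
criteria above are unchanged, and the result follows from Theorem \ref{thm:main}. For the
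empty product take $\La=K$.

For type (I) with $t$ of degree zero, take a loop $x$, an arrow $\beta$ from its vertex to a sink,
and the relation $x^c\beta$. The only line is $x^\infty$, and it is isolated with the given $c$.

For the other factors, fix integers $l\geq1$ and $1\leq u\leq v$. Take an oriented cycle with vertex
set $\Z/lv$, and an arrow $\beta$ from the vertex $0$ to a sink. The only line $L$ winds around the
cycle, and we number it so that position $i$ lies over the vertex $i$. Put
\[
f(i)=\begin{cases} i+2v & \text{if } v\mid i,\\ i+2v+1 & \text{otherwise.}\end{cases}
\]
Let $I$ be generated by the paths $L[i,f(i)]$ and the path $L[u-1-2v,0]\beta$. The algebra is
finite dimensional. As $f$ is non-decreasing, it is the function attached to $L$ in Section 2.

We claim that $L$ is tight, with $d=2$ and $p_s=sv$. Condition (T1) is clear. A generator of $I$
which starts in $[p_s,p_{s+1})$ follows $L$ at least as far as $p_{s+2}$, and one which ends on $L$ in
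$(p_{s+1},p_{s+2}]$ starts at or before $p_s$. This gives (T2). Finally
\begin{equation}\label{eq:orbit}
f^m(1)=2mv+\min(m+1,v),
\end{equation}
so (T3) holds and $h=v-1$. A least period has $l$ atoms.

Let $2m$ be a multiple of $l$, so that $D=2mv$. Every path with fewer than $D$ arrows on the cycle is
a subpath of some $L[i,i+D-1]$ or of $L[1-D,0]\beta$. The former paths are not in $I^m$. The latter is
in $I^m$ if and only if $f^{m-1}(1-D)\leq u-1-2v$, and by \eqref{eq:orbit} this means $m<u$. So if
$m\geq u$, then $\Gamma_m$ has no obstructed vertex. If $m<u$, then $L[-D,0]\beta$ is an obstructed
vertex joined to $W_0$. Hence $2m\in S_L$ if and only if $m\geq u$.

Suppose that $n=2m+1$ is admissible and $m\geq h$, and let $xW_sy\in I^{m+1}$ be as in Proposition
\ref{prop:odd}(2). No arrow enters the cycle, so $x$ is a proper suffix of $a_{s-1}$. The first $m$ of
the $m+1$ disjoint relations lie on $L$, so by Lemma \ref{lem:dyn}(2) the last one starts at or after
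$p_{s+2m}$. Then $a_{s+2m}y$ is zero, and so is $y$ by (T2). Thus an admissible odd $n$ is in $S_L$ if and
only if $n\geq2h+1=2v-1$.

For type (I) with $t$ of positive even degree $e$, take $l=e$ and $u=v=ce/2$. For type (II) with $t$ of
odd degree $l$, take $u=(c-1)l+1$ and $v=(bl+1)/2$. Then $u\leq v$ because $b\geq2c-1$.
\end{proof}

Taking $l=1$ and $u=v$ in this construction shows that the bound on $c$ in Theorem \ref{thm:main} is
attained. We close with three examples. The first shows that the bound on the number of factors is also
attained, the second identifies the ring for an algebra from \cite{GSS}, and the third shows that finite
presentation is needed.

\begin{example}
Take the quiver $1\to2\to\dots\to n$, add a loop at each vertex, and let the relations be the squares of
the loops. The algebra is finite dimensional. Each loop gives a tight line with $d=2$, $l=1$ and $h=0$, so
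there are $n=|Q_0|$ factors.
\end{example}

\begin{example}
The last example of \cite{GSS} has an oriented cycle $\alpha_1\cdots\alpha_7$, a path $xy$ leaving the cycle
at the start of $\alpha_1$, and the relations
\begin{gather*}
\alpha_1\alpha_2\alpha_3\alpha_4,\quad \alpha_2\alpha_3\alpha_4\alpha_5,\quad
\alpha_4\alpha_5\alpha_6,\quad \alpha_5\alpha_6\alpha_7,\\
\alpha_6\alpha_7\alpha_1\alpha_2,\quad \alpha_7\alpha_1\alpha_2\alpha_3,\quad
\alpha_6\alpha_7xy .
\end{gather*}
It is given there to show that an element of degree $4$ in the graded centre of $E(\La)$ need not come from
$\HH^*(\La)$. The unique line is tight, with atoms $\alpha_1\alpha_2\alpha_3$, $\alpha_4$,
$\alpha_5\alpha_6$, $\alpha_7$, and with $d=2$, $l=4$ and $h=3$. So $e=4$, and $4k\in S_L$ for all $k\geq2$ by
Proposition \ref{prop:large}. In $\Gamma_2$, the vertex $\alpha_1\cdots\alpha_7xy$ is joined to $W_0$ and is
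obstructed by its subpath $(\alpha_2\alpha_3\alpha_4\alpha_5)(\alpha_6\alpha_7xy)$. Hence, in every
characteristic, $\HH^*(\La)/\N$ is the cusp $K[t^2,t^3]$ with $t$ of degree $4$.
\end{example}

\begin{example}
Let $\La=K\langle x,y\rangle/I$, where $I$ is spanned by the words which lie on none of the lines
$L_i=(xy^i)^\infty$, $i\geq1$. This monomial ideal is not finitely generated. Every subpath of $L_i$ of length
$2i+2$ contains $xy^ix$, so each $L_i$ is isolated. The proof of Proposition \ref{prop:centre} uses finite
presentation only to count the isolated lines. So the degree zero part of $\HH^*(\La)/\N$ is the direct sum of
$K$ and infinitely many non-zero ideals with zero pairwise products. It follows that $\HH^*(\La)/\N$ is not
finitely generated.
\end{example}

\end{document}
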